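\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Camb}{Camb}
\newcommand{\kb}{\Bbbk}
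\newcommand{\E}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}

\begin{document}

\title{Almost rigid representations and Cambrian lattices beyond type $\mathbb{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of maximal almost rigid representations from type $\mathbb A$ to all bound quiver algebras, using the short exact sequences on which the rank of every arrow is additive. The resulting rank tilting modules have one summand for each vertex and each arrow, and they form a lattice whenever they are finite in number. We determine exactly when this exact structure is hereditary. For a quiver without oriented cycles, the endomorphism algebras are tilted and a distinguished interval is a Cambrian poset. For a Dynkin quiver, the whole lattice is an interval in a Cambrian lattice of the same type, and we count its elements.
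\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q$ be a quiver of Dynkin type $\mathbb A_n$. In \cite{BGMS}, Barnard, Gunawan, Meehan and Schiffler call a basic representation of $Q$ \emph{almost rigid} if every non-split extension between two of its indecomposable summands has an indecomposable middle term. They match the maximal almost rigid representations with the triangulations of a polygon. It follows that these have $2n-1$ summands, that their endomorphism algebras are tilted, and that they form a Cambrian lattice \cite[Theorems 6.8, 7.3, 8.4]{BGMS}. They also ask what happens for other quivers and for bound quiver algebras.

Two extensions are known. For a gentle algebra $\kb Q/I$, Barnard, Coelho Sim\~oes, Gunawan and Schiffler \cite{BCGS} show that every maximal almost rigid module has $|Q_0|+|Q_1|$ summands and yields a tilting module over a larger gentle algebra; they leave mutation to later work. For type $\mathbb D$ quivers whose two short arms are oriented alike, Chen and Zheng \cite{CZ} modify the definition and obtain tilted algebras and Cambrian lattices. In another direction, Br\"ustle, Hanson, Roy and Schiffler \cite{BHRS} realize the type $\mathbb A$ theory as tilting theory in an exact structure (see also \cite{GNP}), and they exhibit obstacles to doing the same in type $\mathbb D$.

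The aim of this paper is to treat all bound quiver algebras $A=\kb Q/I$. The definition has to be reformulated for this, since in its original form the number of summands fails to be constant for every quiver of type $\mathbb D$ or $\mathbb E$ (Proposition~\ref{prop DE}). Our starting point is that, in type $\mathbb A$, an extension of indecomposables has an indecomposable middle term exactly when it raises the rank of some arrow. We therefore call a short exact sequence \emph{rank exact} if the rank of every arrow is additive on it, and a module \emph{rank rigid} if its rank exact self-extensions split. The rank exact sequences define a relative projective dimension, the \emph{rank dimension}. A basic module is \emph{rank tilting} if it is maximal among the rank rigid modules of rank dimension at most one.

\begin{thmIntro}[Theorem \ref{thm main}]\label{A}
Let $A=\kb Q/I$ be any bound quiver algebra. Every rank tilting module has $|Q_0|+|Q_1|$ summands, and the endomorphism algebras of any two of them are derived equivalent. The rank tilting modules form a poset $\rt(A)$ whose covering relations are given by exchange sequences. If $\rt(A)$ is finite, it is a semidistributive lattice.
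\end{thmIntro}

Once the exact structure has been identified, this follows by combining the relative tilting theory of Auslander and Solberg \cite{AS} with $\tau$-tilting theory \cite{AIR,DIJ}. The condition on the rank dimension cannot be omitted in general (Example~\ref{ex sharp}). Our second result determines when it is automatic. We say that $A$ is of \emph{forest type} if $I$ is generated by paths of length two and the bipartite graph that these relations define has no cycles.

\begin{thmIntro}[Theorem \ref{thm forest}]\label{B}
Every $A$-module has rank dimension at most one if and only if $A$ is of forest type, up to multiplying the arrows by units.
\end{thmIntro}

Path algebras and gentle algebras are of forest type, so for them rank tilting simply means maximal rank rigid. Next we compare with the original notion.

\begin{thmIntro}[Theorem \ref{thm string}]\label{C}
Over a string algebra with quadratic relations, a basic module is rank rigid if and only if it is almost rigid.
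\end{thmIntro}

Theorem~\ref{A} thus applies to maximal almost rigid modules over all string algebras of forest type. This recovers the count of \cite{BCGS}, extends it beyond gentle algebras, and adds the lattice structure.

We then turn to path algebras. Let $\Qbar$ be obtained from $Q$ by subdividing every arrow.

\begin{thmIntro}[Theorem \ref{thm tilted}]\label{D}
If $Q$ has no oriented cycles, the endomorphism algebra of every maximal rank rigid representation of $Q$ is a tilted algebra of type $\Qbar$.
\end{thmIntro}

This explains the tilted algebra of type $\widetilde{\mathbb E}_6$ found in \cite[Example 7.7]{BGMS}. Finally, we come to the Cambrian lattices of Reading \cite{Rea}. Let $Q^\circ$ be $Q$ with its leaves deleted. We define a \emph{boundary module} $B$, which in type $\mathbb A$ is given by the boundary edges of the polygon.

\begin{thmIntro}[Theorems \ref{thm face}, \ref{thm dynkin}, \ref{thm count}]\label{E}
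Let $Q$ be a connected quiver without oriented cycles.
\begin{enumerate}
\item The maximal rank rigid representations containing $B$ form an interval isomorphic to the Cambrian poset of $Q^\circ$. Every simply laced Cambrian lattice arises in this way.
\item If $Q$ is Dynkin, then $\rt(\kb Q)$ is an interval in a Cambrian lattice of the same type as $Q$. Its size depends only on the type, and is $254$, $1660$, $13395$ for $\mathbb E_6$, $\mathbb E_7$, $\mathbb E_8$.
\item The poset $\rt(\kb Q)$ is itself a Cambrian lattice if and only if $Q$ is of type $\mathbb A$.
\end{enumerate}
\end{thmIntro}

In type $\mathbb A$ the interval in (1) is the whole poset, which gives back \cite[Theorem 8.4]{BGMS}. In types $\mathbb D$ and $\mathbb E$, rank rigidity differs from almost rigidity and from the notion in \cite{CZ}, and we do not classify the maximal almost rigid representations in the original sense.

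Sections~\ref{sec exact} and~\ref{sec tilting} set up the exact structure and prove Theorem~\ref{A}. Theorem~\ref{B} is proved in section~\ref{sec forest}, and the comparison with almost rigid modules occupies section~\ref{sec mar}. Sections~\ref{sec end} and~\ref{sec camb} contain Theorems~\ref{D} and~\ref{E}.

\section{Rank exact sequences}\label{sec exact}

Let $\kb$ be an algebraically closed field, $Q$ a finite quiver, $I$ an admissible ideal, and $A=\kb Q/I$, with radical $\rr$. Paths are composed from left to right. Modules are finite dimensional right modules, and $M_\za\colon M_{s(\za)}\to M_{t(\za)}$ is multiplication by the arrow $\za$. We write $P(i)$, $I(i)$, $S(i)$ for the projective, injective and simple modules at $i$, and $D$ for the $\kb$-dual. The number of isoclasses of indecomposable summands of $M$ is $|M|$, and $\Fac M$ consists of the quotients of modules in $\add M$.

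\begin{definition}
A short exact sequence $0\to N\to E\to M\to 0$ is \emph{rank exact} if $\rk E_\za=\rk N_\za+\rk M_\za$ for every arrow $\za$.
\end{definition}

\begin{example}
For the quiver $1\to2\to3$, the first of the following sequences is rank exact and the second is not:
\[0\to\begin{smallmatrix}2\\3\end{smallmatrix}\to\begin{smallmatrix}1\\2\\3\end{smallmatrix}\oplus 2\to\begin{smallmatrix}1\\2\end{smallmatrix}\to0,\qquad\qquad 0\to2\to\begin{smallmatrix}1\\2\end{smallmatrix}\to1\to0.\]
\end{example}

To each arrow we attach the modules $U_\za=e_{s(\za)}A/\za A$ and $V_\za=D(Ae_{t(\za)}/A\za)$, which go back to \cite{BR}. Put
\[\bP=A\oplus\bigoplus_{\za\in Q_1}U_\za,\qquad \bJ=DA\oplus\bigoplus_{\za\in Q_1}V_\za .\]
The module $U_\za$ has simple top, and $\za$ is the only arrow starting at $s(\za)$ that acts as zero on $U_\za/U_\za\rr^2$. Together with the dual statement, this gives $|\bP|=|\bJ|=|Q_0|+|Q_1|$.

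\begin{lemma}\label{lem exact}
For a short exact sequence $\xi\colon 0\to N\to E\to M\to0$, the following are equivalent.
\begin{enumerate}
\item $\xi$ is rank exact.
\item The connecting maps $\delta_\za\colon\ker M_\za\to\coker N_\za$ all vanish.
\item $\Hom(\bP,\xi)$ is exact.
\item $\Hom(\xi,\bJ)$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Hom(U_\za,X)=\ker X_\za$ and $\Hom(X,V_\za)=D\coker X_\za$. By the snake lemma, (2), (3) and (4) are equivalent, and $\rk E_\za=\rk N_\za+\rk M_\za+\rk\delta_\za$.
\end{proof}

By \cite{AS}, the rank exact sequences therefore form an exact structure with enough projectives and injectives. The relative projectives are the modules in $\add\bP$, and the relative injectives are those in $\add\bJ$. We write $\E^i(M,N)$ for the relative extension groups and $\E=\E^1\subset\Ext^1$. The \emph{rank dimension} $\rd M$ is the relative projective dimension of $M$.

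Let $\Gamma=\End\bP$ and $H=\Hom(\bP,-)$. Since $\bP$ is a generator, $H$ is fully faithful, and it turns relative projective resolutions into projective resolutions. Hence
\begin{equation}\label{eq H}
\Ext^i_\Gamma(HM,HN)\cong\E^i(M,N)\qquad\text{and}\qquad\operatorname{pd}HM=\rd M.
\end{equation}

\section{Rank tilting modules}\label{sec tilting}

In this section, we prove Theorem~\ref{A}. Tilting modules always have projective dimension at most one. We use the following facts about a finite dimensional algebra $\Lambda$.

\begin{enumerate}
\item[(T1)] A rigid module $Y$ of projective dimension at most one has $|Y|\le|\Lambda|$, with equality exactly when $Y$ is tilting. In that case $\Fac Y=\{X\mid\Ext^1(Y,X)=0\}$ and $\End Y$ is derived equivalent to $\Lambda$ \cite{ASS,Hap}.
\item[(T2)] The map $Y\mapsto\Fac Y$ is a bijection from basic support $\tau$-tilting modules to functorially finite torsion classes. The tilting modules correspond to the classes containing $D\Lambda$, and the covering relations are the mutations \cite{AIR}. Two tilting modules that differ in one summand are linked by a non-split sequence whose ends are the two exchanged summands and whose middle term is a sum of common summands \cite{RS}.
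\item[(T3)] If a torsion class $\mathcal T$ is properly contained in a functorially finite torsion class $\mathcal T'$, then $\mathcal T\subset\mathcal T''\subsetneq\mathcal T'$ for some functorially finite torsion class $\mathcal T''$ \cite[Theorem 3.1]{DIJ}. The lattice of all torsion classes is semidistributive \cite{DIRRT}.
\item[(T4)] Let $R$ be basic and rigid of projective dimension at most one. The support $\tau$-tilting modules with summand $R$ form an interval, isomorphic to the poset of support $\tau$-tilting modules of an algebra $C$ whose module category is $\{X\mid\Hom(R,X)=0=\Ext^1(R,X)\}$. If $R=e\Lambda$, then $C=\Lambda/\Lambda e\Lambda$ and the interval corresponds to the classes containing $R$ \cite{Jas}.
\end{enumerate}

\begin{definition}
A module $T$ is \emph{rank rigid} if $\E(T,T)=0$. It is \emph{rank tilting} if it is basic and rank rigid, $\rd T\le1$, and every $X$ with $\rd X\le1$ and $T\oplus X$ rank rigid lies in $\add T$. Let $\rt(A)$ be the set of isoclasses of rank tilting modules. We write $T\le T'$ if $\E(T,T')=0$.
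\end{definition}

\begin{lemma}\label{lem image}
A $\Gamma$-module $Y$ with $\operatorname{pd}Y\le1$ is isomorphic to some $HM$ if and only if $\Ext^1_\Gamma(Y,H\bJ)=0$.
\end{lemma}
\begin{proof}
The condition is necessary by \eqref{eq H}. Conversely, $Y$ is the cokernel of a monomorphism $Hf$, where $f\colon X^1\to X^0$ is a morphism in $\add\bP$. Since $A\in\add\bP$, the map $f$ is injective. The condition says that $\Hom(f,\bJ)$ is onto. By Lemma~\ref{lem exact}, the sequence $0\to X^1\to X^0\to\coker f\to0$ then stays exact under $H$, so $Y\cong H(\coker f)$.
\end{proof}

\begin{thm}\label{thm main}
Let $A=\kb Q/I$ be a bound quiver algebra.
\begin{enumerate}
\item Every basic rank rigid module $M$ with $\rd M\le1$ is a summand of a rank tilting module. It is itself rank tilting if and only if $|M|=|Q_0|+|Q_1|$, and then $\End M$ is derived equivalent to $\Gamma$.
\item The relation $\le$ is a partial order with minimum $\bP$. The map $T\mapsto\Fac HT$ is an anti-isomorphism from $\rt(A)$ to the poset of functorially finite torsion classes of $\Gamma$ containing $D\Gamma\oplus H\bJ$.
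\item $T$ is covered by $T'$ if and only if $T=X\oplus R$ and $T'=Y\oplus R$, with $X,Y$ indecomposable, and there is a non-split rank exact sequence $0\to X\to R'\to Y\to0$ with $R'\in\add R$.
\item If $\rt(A)$ is finite, for instance if $A$ is representation-finite, then $\rt(A)$ is dual to an interval in the lattice of torsion classes of $\Gamma$. In particular, it is a semidistributive lattice.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We use Bongartz's construction. A basis of $\E(M,\bP)$ gives a rank exact sequence $0\to\bP\to E\to M^r\to0$ for which $\Hom(M,M^r)\to\E(M,\bP)$ is onto. The long exact sequences show that $\rd E\le1$ and that $\E(M,E)$, $\E(E,M)$ and $\E(E,E)$ vanish. Applying $H$ to the sequence shows that $H(E\oplus M)$ is a tilting module. The claims follow from \eqref{eq H} and (T1), because $\End M\cong\End HM$.

(2) By (1) and Lemma~\ref{lem image}, the functor $H$ identifies $\rt(A)$ with the set of basic tilting $\Gamma$-modules $Y$ such that $H\bJ\in\Fac Y$. Moreover $T\le T'$ means that $HT'\in\Fac HT$. Now apply (T2).

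(3) The torsion classes in (2) form an upper set among the functorially finite ones. So by (T2), one of $T,T'$ covers the other exactly when they differ in one summand. In that case the sequence provided by (T2) comes from a rank exact sequence, by \eqref{eq H}. Its first term belongs to the smaller module, since $\E(T,T')=0$ when $T\le T'$.

(4) Let $\mathcal T$ be any torsion class containing $D\Gamma\oplus H\bJ$. Choose $T\in\rt(A)$ maximal with $\mathcal T\subset\Fac HT$. By (T3) and (2), we have $\mathcal T=\Fac HT$. So the image of the map in (2) consists of all torsion classes containing $D\Gamma\oplus H\bJ$, and these form an interval.
\end{proof}

\section{Algebras of forest type}\label{sec forest}

In this section, we determine the algebras over which every module has rank dimension at most one.

\begin{definition}
Suppose that $I$ is generated by paths of length two. The \emph{relation graph} has two vertices $\za^+$ and $\za^-$ for every arrow $\za$, and an edge between $\za^+$ and $\zb^-$ for every path $\za\zb\in I$. We say that $A$ is of \emph{forest type} if this graph has no cycles.
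\end{definition}

A \emph{rescaling} replaces each arrow $\za$ by $w_\za\za v_\za$, where $w_\za$ and $v_\za$ are units of $e_{s(\za)}Ae_{s(\za)}$ and $e_{t(\za)}Ae_{t(\za)}$. This gives a new presentation of $A$ with the same rank exact sequences. If $Q$ has no oriented cycles, the units are scalars, and rescaling has no effect on being of forest type.

\subsection{The functor $G$}
Suppose that $I$ is generated by paths of length two. Let $\Qbar$ be obtained from $Q$ by replacing each arrow $\za\colon i\to j$ with a path $i\xrightarrow{\za'}x_\za\xrightarrow{\za''}j$. Let $\Abar$ be the quotient of $\kb\Qbar$ by the paths $\za''\zb'$ with $\za\zb\in I$. For an $A$-module $M$, define an $\Abar$-module $GM$ by placing $\im M_\za$ at $x_\za$ and factoring $M_\za$ through its image. In type $\mathbb A$ and for gentle algebras, such a functor was introduced in \cite{BGMS} and \cite{BCGS}.

\begin{lemma}\label{lem G}
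The functor $G$ is fully faithful. Its essential image consists of the modules $X$ with every $X_{\za'}$ surjective and every $X_{\za''}$ injective. Moreover $\E(M,N)\cong\Ext^1_{\Abar}(GM,GN)$.
\end{lemma}
\begin{proof}
The first two claims express the uniqueness and functoriality of the factorization through the image. The essential image is closed under extensions. For a short exact sequence $0\to N\to E\to M\to0$, the complex $0\to\im N_\za\to\im E_\za\to\im M_\za\to0$ is exact at both ends, so it is exact if and only if the ranks add up. This gives the last claim.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm forest}
We have $\rd M\le1$ for all $A$-modules $M$ if and only if $A$ is of forest type after a rescaling. In this case, the rank tilting modules are precisely the basic maximal rank rigid modules.
\end{thm}
\begin{proof}
Suppose that $A$ is of forest type. By Lemma~\ref{lem G}, $\E(M,N)$ is the middle cohomology of the standard complex
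\[\bigoplus_{x\in\Qbar_0}\Hom_\kb(GM_x,GN_x)\longrightarrow\bigoplus_{a\in\Qbar_1}\Hom_\kb(GM_{s(a)},GN_{t(a)})\xrightarrow{\ d\ }\bigoplus_{\za\zb\in I}\Hom_\kb(\im M_\za,\im N_\zb),\]
where $d(\varphi)_{\za\zb}=N_\zb\circ\varphi_{\za''}+\varphi_{\zb'}|_{\im M_\za}$. Either of these two terms can be given an arbitrary value, by a suitable choice of $\varphi_{\za''}$ or of $\varphi_{\zb'}$. Attach the unknown $\varphi_{\za''}$ to the vertex $\za^+$ of the relation graph, and $\varphi_{\zb'}$ to $\zb^-$. Choose a root in each component and work outwards, solving the equation of each edge for the unknown at its outer end. This shows that $d$ is onto.

Each term of the complex is exact in $N$ on rank exact sequences, so $\E(M,-)$ is right exact on them. Take a rank exact sequence $0\to N\to J\to N'\to0$ with $J\in\add\bJ$. Then $\E^2(M,N)\cong\E(M,N')$ is a quotient of $\E(M,J)=0$. Hence $\rd M\le1$.

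Conversely, suppose that all modules have rank dimension at most one. Then $K\in\add\bP$ whenever $0\to K\to X\to M\to0$ is rank exact and $X\in\add\bP$. We apply this to a family of test modules.

Fix a vertex $j$ and let $O$ be the set of arrows starting at $j$. For an arrow $\za$ ending at $j$, let $Z_\za=\{z\in e_jA\mid\za z=0\}$. Given a set $\Sigma$ of arrows ending at $j$, with $\Sigma\sqcup O\ne\emptyset$, put
\[Y=\bigoplus_{\za\in\Sigma}\za A\oplus\bigoplus_{\zb\in O}U_\zb=P(j)^{\Sigma\sqcup O}/W',\qquad W'=\bigoplus_{\za\in\Sigma}Z_\za\oplus\bigoplus_{\zb\in O}\zb A.\]
Summing the coordinates induces $\varepsilon\colon Y\to S(j)$. Let $K=\ker\varepsilon$, and let $F\subset P(j)^{\Sigma\sqcup O}$ be the direct summand of tuples with sum zero. Since $\sum_{\zb\in O}\zb A=e_j\rr$, we have $K=F/W$ with $W=F\cap W'\subset F\rr$. So $F$ is a projective cover of $K$. If $K\in\add\bP$, then $K$ is a sum of copies of $P(j)$ and of modules $U_\zg$ with $\zg\in O$. By uniqueness of projective covers, we can then write
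\begin{equation}\label{eq basis}
F=\bigoplus_{l=1}^m b_lA\quad\text{with } b_l=b_le_j,\qquad W=\bigoplus_{l=1}^t b_l\zg_lA\quad\text{with }t\le m,\ \zg_l\in O.
\end{equation}

\emph{Step 1: $e_j\rr=\bigoplus_{\zb\in O}\zb A$.} Take $\Sigma=\emptyset$. The sequence $0\to K\to Y\to S(j)\to0$ is rank exact, because the generator of $U_\zb$ is killed by $\zb$. So \eqref{eq basis} holds. The arrows are linearly independent modulo $\rr^2$, which gives $W\subset F\rr^2$. Hence $t=0$ and $W=0$, as claimed.

\emph{Step 2: \eqref{eq basis} holds for every $\Sigma$.} Let $X=\bigoplus_{\za\in\Sigma}P(s(\za))\oplus\bigoplus_{\zb\in O}U_\zb$, which contains $Y$. We show that $0\to K\to X\to X/K\to0$ is rank exact. Let $\zg$ be an arrow and $x\in X_{s(\zg)}$ with $x\zg\in K$. We must find an element that is congruent to $x$ modulo $K$ and killed by $\zg$.

Let $g_\za$ generate the summand of $X$ indexed by $\za\in\Sigma$. By Step 1, $X$ is the direct sum of the span of the $g_\za$, the submodule $Y$, and the submodule $X'$ generated by the elements $g_\za\eta$ for arrows $\eta\ne\za$. Write $x=\sum c_\za g_\za+x'+y$ accordingly. The $X'$-component of $x\zg$ is $\sum_{\za\ne\zg}c_\za g_\za\zg+x'\zg$, and it vanishes. Reducing modulo $X'\rr$ gives $c_\za=0$ for $\za\ne\zg$, and then $x'\zg=0$. If $\zg\in\Sigma$, then $c_\zg=\varepsilon(x\zg)=0$. Thus $x=x'+y$. Finally, either $y\in K$, or $s(\zg)=j$ and $y$ is congruent modulo $K$ to a multiple of the generator of $U_\zg$. This proves the claim.

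\emph{Step 3: the annihilators.} By Step 1, projection to the coordinates in $\Sigma$ is an isomorphism $W\cong\bigoplus_{\za\in\Sigma}Z_\za$. Moreover, an element of $W$ lies in $F\rr^2$ as soon as these coordinates lie in $\rr^2$. Take $\Sigma=\{\za\}$, and let $u_l\in e_jAe_j$ be the $\za$-coordinate of $b_l$. Then $Z_\za=\bigoplus_{l\le t}u_l\zg_lA$, and the elements $u_l\zg_l$ are linearly independent modulo $\rr^2$. So the $u_l$ are units and the $\zg_l$ are distinct. In other words,
\[Z_\za=\bigoplus_{\zb\in O_\za}u_{\za\zb}\zb A\qquad\text{for a subset $O_\za\subset O$ and units $u_{\za\zb}$ of $e_jAe_j$.}\]

\emph{Step 4: there are no cycles.} Let $\Sigma$ consist of all arrows ending at $j$, and identify $F/F\rr$ with the hyperplane of sum zero in $\kb^{\Sigma\sqcup O}$. Denote the standard basis vectors by $f_{\za^+}$ for $\za\in\Sigma$ and $f_{\zb^-}$ for $\zb\in O$. By Step 3, the image of $W$ in $F\rr/F\rr^2=\bigoplus_{\zb\in O}(F/F\rr)\zb$ is $\bigoplus_\zb W_\zb\zb$, where $W_\zb$ has basis $\{f_{\za^+}-f_{\zb^-}\mid\zb\in O_\za\}$. By \eqref{eq basis}, the sum of the subspaces $W_\zb$ is direct. So all these vectors are linearly independent, and the graph with an edge between $\za^+$ and $\zb^-$ for each $\zb\in O_\za$ is a forest.

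Working outwards from a root in each tree, we find units with $u_{\za\zb}=v_\za w_\zb$ for every edge. After the corresponding rescaling, $Z_\za=\sum_{\zb\in O_\za}\zb A$. Step 1 also applies to the new presentation, so $\za A=\kb\za\oplus\bigoplus_{\zb\notin O_\za}\za\zb A$ with $\za\zb A\cong\zb A$. Iterating, we see that the paths without a subpath $\za\zb$, $\zb\in O_\za$, form a basis of $A$. Hence these paths $\za\zb$ generate the ideal of relations.
\end{proof}

\section{Maximal almost rigid modules}\label{sec mar}

In this section, we compare rank rigidity with almost rigidity, first for string algebras and then for Dynkin quivers.

\subsection{String algebras}
Recall that $A$ is a \emph{string algebra} if $I$ is generated by paths, at most two arrows start and at most two arrows end at each vertex, and for each arrow $\za$ there is at most one $\zb$ with $\za\zb\notin I$ and at most one $\zg$ with $\zg\za\notin I$. Its indecomposable modules are the string modules $X(w)$ and the band modules \cite{BR}. A string module has a standard basis indexed by the vertices of the walk $w$.

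As in \cite{BCGS}, we call a basic sum of string modules \emph{almost rigid} if every non-split extension between two of its indecomposable summands has an indecomposable middle term.

\begin{thm}\label{thm string}
Let $A$ be a string algebra that is representation-finite or whose relations have length two. A basic $A$-module is rank rigid if and only if it is almost rigid.
\end{thm}
\begin{proof}
The number $\dim X-\sum_\za\rk X_\za$ is $1$ for a string module and $0$ for a band module, so it counts the string summands of any module $X$. The almost split sequence ending at a band module is a self-extension involving only band modules, and is therefore rank exact. Hence rank rigid modules are sums of string modules.

Let $M,N$ be string modules. An extension $0\to N\to E\to M\to0$ is rank exact if and only if $E$ has two string summands; otherwise $E$ has at most one. So almost rigid modules are rank rigid, and the converse holds if there are no bands, that is, if $A$ is representation-finite.

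Now let the relations have length two. Assuming $\E(M,N)=0$, we show that every non-split extension $E$ is indecomposable.

\emph{Step 1: the extensions.} An extension is given by linear maps $\varphi_\za\colon M_{s(\za)}\to N_{t(\za)}$ such that $N_\zb\varphi_\za+\varphi_\zb M_\za=0$ whenever $\za\zb\in I$. These equations show that $\delta_\za$ is induced by a map $K_\za\to C_\za$, where
\[K_\za=\ker M_\za\Big/\sum_{\zg\za\in I}\im M_\zg,\qquad C_\za=\Big(\bigcap_{\za\zb\in I}\ker N_\zb\Big)\Big/\im N_\za .\]
Since $\E(M,N)=0$, the resulting map $\delta\colon\Ext^1(M,N)\to\bigoplus_\za\Hom_\kb(K_\za,C_\za)$ is injective.

The space $K_\za$ has a basis of standard basis vectors. By the string algebra axioms, they are the endpoints of the string of $M$ at which an outgoing arrow $\za$ can be attached to give a longer string. If $M$ is not simple, each endpoint admits at most one such $\za$. If $M$ is simple, its only vertex admits at most two. The dual statements hold for $C_\za$. For basis vectors $x\in K_\za$ and $y\in C_\za$, the map $\varphi_\za$ that sends $x$ to $y$ and kills the other basis vectors satisfies the equations above, with $\varphi_\zb=0$ for $\zb\ne\za$. So every extension is a linear combination of these, and is described by a block diagonal matrix $\delta$ with at most two rows and two columns.

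\emph{Step 2: a normal form.} Suppose that $\dim K_\za=2$, with basis the two endpoints $x_1,x_2$ of $M=X(w)$. Let $u$ be the longest common initial part of $w$ and $w^{-1}$, which is a proper part since $w\ne w^{-1}$. The string $\za^{-1}u$ has at most one direct and at most one inverse continuation. So the next letter is direct in one of $w,w^{-1}$ and inverse in the other. Thus $X(u)$ is a quotient of $M$ at one end and a submodule at the other. The composition is a nilpotent endomorphism $\theta$ of $M$ that sends, say, $x_1$ to $x_2$. It induces a nilpotent map on $K_\za$, so the automorphisms $1+c\theta$ act on $K_\za$ by elementary operations. The same applies to $N$ if $\dim C_\za=2$.

Automorphisms of $M$ and $N$ do not change $E$. By Gaussian elimination, we may therefore assume that $\delta$ has at most one nonzero entry in each row and each column. If there is just one nonzero entry, $E$ is a string module. If there are two, the strings of $M$ and $N$ are joined by two arrows into a closed walk $z$, and $E$ is the module of $z$ with a nonzero scalar parameter. If $z$ is not a proper power, then $E$ is a band module, hence indecomposable.

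\emph{Step 3: $z$ is not a proper power.} Draw $z$ on a circle. The two joining edges cut it into arcs $M$ and $N$, and both point from $M$ to $N$. Suppose that a nontrivial rotation $\rho$ preserves $z$. The joining edges have opposite orientations along the circle, so their images under $\rho$ are not joining edges. There are three cases.
\begin{itemize}
\item Exactly one image lies in $M$. Then the arcs $\rho N$ and $M$ overlap in a string $u$ and their union is a string $v$. The module $X(u)$ is a quotient of $\rho N\cong N$ and a submodule of $M$, while $X(v)$ has submodule $\rho N$ and quotient $M$. We obtain a sequence $0\to N\to X(u)\oplus X(v)\to M\to0$.
\item Both images lie in $M$. Since $\rho M$ has the same length as $M$, it is $\rho N$ that lies inside $M$. So $N=X(w)$ and $M=X(uwv)$, with both edges adjacent to $w$ pointing into $w$. We obtain $0\to N\to X(uw)\oplus X(wv)\to M\to0$.
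\item Both images lie in $N$. Dually, $M=X(w)$ and $N=X(uwv)$, and we obtain a sequence of the same form.
\end{itemize}
In each case the sequence is rank exact, since its middle term has two string summands. Comparing the dimensions of the summands shows that it does not split. This contradicts $\E(M,N)=0$.
\end{proof}

\begin{corollary}
Let $A$ be a string algebra with relations of length two. Suppose that there is no vertex with two incoming and two outgoing arrows whose four compositions all vanish. Then the maximal almost rigid modules are the rank tilting modules, and Theorem~\ref{thm main} applies to them. This covers all gentle algebras.
\end{corollary}
\begin{proof}
The relation graph is a disjoint union of proper subgraphs of $4$-cycles. Apply Theorems~\ref{thm forest} and~\ref{thm string}.
\end{proof}

In type $\mathbb A$, Theorem~\ref{thm main}(3) is the covering relation of \cite[Definition 8.1]{BGMS}, and our exact structure is that of \cite{BHRS}.

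\begin{example}\label{ex sharp}
Neither hypothesis of the corollary can be dropped.

(a) Let $Q$ be $1\to2\to3\to4$, bound by the path of length three. There are nine indecomposables. The only pairs that are not almost rigid are $\{\begin{smallmatrix}1\\2\end{smallmatrix},\begin{smallmatrix}2\\3\end{smallmatrix}\}$ and $\{\begin{smallmatrix}2\\3\end{smallmatrix},\begin{smallmatrix}3\\4\end{smallmatrix}\}$. So there are maximal rank rigid modules with $7$ and with $8$ summands.

(b) Let $Q$ be the tree with two arrows into and two arrows out of a central vertex $j$, bound by all paths of length two. There are eleven indecomposables. The only pairs that are not almost rigid are $\{S(j),P(j)\}$ and $\{S(j),I(j)\}$. So there are maximal rank rigid modules with $9$ and with $10$ summands.
\end{example}

\subsection{Dynkin quivers}
For a Dynkin quiver we use \cite[Definition 6.1]{BGMS}: a basic representation is almost rigid if, for all indecomposable summands $M,N$, the space $\Ext^1(M,N)$ is zero or is spanned by a sequence with indecomposable middle term. The next result shows that this notion singles out our relative projectives, but that it has no constant number of summands outside type $\mathbb A$.

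\begin{prop}\label{prop DE}
Let $Q$ be a Dynkin quiver with $n$ vertices. Then $\bP$, which has $2n-1$ summands, is the only maximal almost rigid representation containing $\kb Q$. If $Q$ is not of type $\mathbb A$, there is an almost rigid representation with $2n+1$ summands.
\end{prop}
\begin{proof}
Let $M,N$ be indecomposable with $\Ext^1(M,N)\ne0$. Since the module category is directed, $\Hom(M,N)=0=\Ext^1(N,M)$. The Tits form of $\underline{\dim}\,M+\underline{\dim}\,N$ is thus $2+\dim\Hom(N,M)-\dim\Ext^1(M,N)$. It is positive, and it equals $1$ if the middle term of an extension is indecomposable. Moreover, a non-split extension of two Hom-orthogonal bricks is indecomposable. Hence the condition on $\Ext^1(M,N)$ holds if and only if $\Hom(N,M)=0$. In terms of the Euler form, two distinct indecomposables $M,N$ form an almost rigid pair if and only if
\begin{equation}\label{eq euler}
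\langle M,N\rangle\langle N,M\rangle=0 .
\end{equation}

The module $U_\za$ has as a basis the paths from $s(\za)$ that do not begin with $\za$. It follows that, for any quiver without oriented cycles,
\begin{equation}\label{eq U}
\Hom(U_\za,\kb Q)=0\qquad\text{and}\qquad\Hom(U_\za,U_\zb)=0\quad\text{for }\za\ne\zb.
\end{equation}
If $\Hom(P(i),U_\za)$ and $\Ext^1(U_\za,P(i))=\coker P(i)_\za$ were both nonzero, there would be a second path from $s(\za)$ to $t(\za)$. So $\bP$ is almost rigid.

Let $M$ be indecomposable and not projective, with $M\oplus\kb Q$ almost rigid. Since $\Ext^1(M,P(i))\cong D(\tau M)_i$, the supports of $M$ and $\tau M$ are disjoint. The almost split sequence ending at $M$ then has some $\delta_\za\ne0$. So some morphism $\bP\to M$ does not lift, and must be a split epimorphism. Thus $M\in\add\bP$.

Condition \eqref{eq euler} is unchanged when a root is replaced by its negative, and reflection at a sink is an isometry between the Euler forms. So the possible numbers of summands do not depend on the orientation. In type $\mathbb D_4$ there is an almost rigid representation with $9$ summands \cite[Example 7.7]{BGMS}. Now attach a new leaf $\ell$ as a source. By \eqref{eq euler}, the modules $S(\ell)$ and $P(\ell)$ can be added to any almost rigid representation that vanishes at $\ell$. All diagrams of type $\mathbb D$ and $\mathbb E$ arise from $\mathbb D_4$ by attaching leaves.
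\end{proof}

\section{Endomorphism algebras of maximal rank rigid representations}\label{sec end}

From now on, $Q$ is a connected quiver without oriented cycles, $A=\kb Q$, and $\rt(Q)=\rt(A)$. By Theorem~\ref{thm forest}, $\rt(Q)$ is the set of maximal rank rigid representations. It has minimum $\bP$ and maximum $\bJ$.

\begin{thm}\label{thm tilted}
The functor $G$ is an anti-isomorphism from $\rt(Q)$ to the interval of support tilting $\kb\Qbar$-modules $Y$ with $\Fac G\bJ\subset\Fac Y\subset\Fac G\bP$. For every $T\in\rt(Q)$, the module $GT$ is tilting, and $\End T$ is a tilted algebra of type $\Qbar$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem G} and Theorem~\ref{thm main}, the module $GT$ is rigid with $|Q_0|+|Q_1|=|\Qbar_0|$ summands. So it is tilting, and $\End T\cong\End GT$ is tilted. By (T1), we have $T\le T'$ if and only if $\Fac GT'\subset\Fac GT$. In particular, $GT$ lies in the stated interval.

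Conversely, let $Y$ lie in this interval. It is tilting, because $\Fac Y$ contains the injectives. Since $Y\in\Fac G\bP$, every $Y_{\za'}$ is surjective. We also have $\Ext^1(Y,G\bJ)=0$, and $G\bJ$ is cotilting because $\kb\Qbar$ is hereditary. So $Y$ embeds into a module in $\add G\bJ$, and every $Y_{\za''}$ is injective. Hence $Y=GT$ for some $T$, which is rank rigid with $|Q_0|+|Q_1|$ summands.
\end{proof}

Computing the Euler form of $\Qbar$ on $GM$ and $GN$, we also obtain
\begin{equation}\label{eq dim}
\dim\E(M,N)=\dim\Ext^1(M,N)-\sum_{\za\in Q_1}\dim\ker M_\za\cdot\dim\coker N_\za .
\end{equation}

\section{Cambrian lattices}\label{sec camb}

In this section, we prove Theorem~\ref{E}. For a quiver $\Delta$ without oriented cycles, the \emph{Cambrian poset} $\Camb(\Delta)$ is the set of functorially finite torsion classes of $\kb\Delta$, ordered by reverse inclusion. If $\Delta$ is Dynkin, this is the Cambrian lattice of $\Delta$, up to the convention on orientations \cite{IT}.

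\subsection{The boundary module}
A \emph{leaf} of $Q$ is a vertex incident to at most one arrow. Let $Q^\circ$ be the full subquiver on the other vertices. Define the \emph{boundary module}
\[B=\bigoplus_{\za\in Q_1}U_\za\oplus\bigoplus_{\ell\text{ leaf}}P(\ell),\qquad\text{and let}\qquad\rt_B(Q)=\{T\in\rt(Q)\mid B\in\add T\}.\]

\begin{thm}\label{thm face}
Let $Q$ be a connected quiver without oriented cycles.
\begin{enumerate}
\item $\rt_B(Q)$ is an interval of $\rt(Q)$ with minimum $\bP$, and it is isomorphic to $\Camb(Q^\circ)$.
\item $\rt_B(Q)=\rt(Q)$ if and only if $Q$ is of type $\mathbb A$ or $\widetilde{\mathbb A}$.
\item $\rt(Q)$ is isomorphic to the Cambrian lattice of a finite Coxeter group if and only if $Q$ is of type $\mathbb A$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We first show that $\bJ\in\Fac B$. The module $I(j)$ has a basis $p^*$ dual to the paths $p$ ending at $j$, and $V_\zb\subset I(t(\zb))$ is spanned by those $p^*$ for which $p$ does not end with $\zb$. Each of these modules is generated by the $p^*$ such that $p$ cannot be prolonged to the left within its basis. Let $i$ be the start of such a path $p$. If $i$ is a leaf, then $p^*$ lies in an image of $P(i)$. Otherwise, either $i$ is a source with at least two outgoing arrows, or $p=e_i$ and $i$ has one incoming and at least one outgoing arrow. In both cases some arrow $\zg$ starting at $i$ kills $p^*$, so $p^*$ lies in an image of $U_\zg$.

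Since $\bP/B$ is projective, every morphism $\bP\to\bJ$ now factors through $\add B$. Hence $H\bJ\in\Fac HB$. Moreover $B$ is faithful, because $DA\in\Fac B$. So $\bP$ embeds into a module in $\add B$. Applying $H$ shows that $HB$ is faithful, that is, $D\Gamma\in\Fac HB$.

Write $HB=e\Gamma$. By Theorem~\ref{thm main}(2), the set $\rt_B(Q)$ corresponds to all functorially finite torsion classes containing $e\Gamma$. By (T4), it is an interval, dual to the poset of support $\tau$-tilting modules over $\Gamma/\Gamma e\Gamma$. This algebra is the endomorphism algebra of $\bigoplus_{i\in Q^\circ_0}P(i)$ modulo the morphisms factoring through $\add B$. All such morphisms vanish, by \eqref{eq U} and because no path passes through a leaf. Thus $\Gamma/\Gamma e\Gamma\cong\kb Q^\circ$.

(2) A module in $\add\bP\cap\add\bJ$ lies in $\add T$ for every $T\in\rt(Q)$. Since $\bJ\in\rt(Q)$, the equality holds if and only if $B\in\add\bJ$.

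Suppose that every vertex has degree at most two. Then each summand of $B$ is the uniserial module of a path $p$, possibly constant, with end $z$ say. It equals $V_\zb$ if some arrow $\zb$ ending at $z$ is not the last arrow of $p$, and it equals $I(z)$ otherwise. So $B\in\add\bJ$.

Conversely, if $B\in\add\bJ$, then $\add\bP\cap\add\bJ$ contains a faithful module. This property is self-dual. Suppose that $x$ has degree at least three. By duality, we may assume that at least two arrows start at $x$. If an arrow ends at $x$, then a summand of $\bP$ on which this arrow acts nontrivially contains a copy of $P(x)$. If $x$ is a source, then a summand of $\bP$ that is nonzero at $x$ is $P(x)$ or some $U_\za$ with $s(\za)=x$. In either case the socle of that summand is not simple, so the summand is not in $\add\bJ$. This is a contradiction.

(3) In type $\mathbb A$, apply (1) and (2). Conversely, suppose that $\rt(Q)$ is a finite Cambrian lattice. Every rigid indecomposable is a summand of some $T\in\rt(Q)$, so $Q$ is Dynkin, and we may assume that it has an arrow. A Cambrian lattice is a quotient of the weak order, so its maximum is the join of its atoms. By (1) and (2), it suffices to show that all atoms lie in $\rt_B(Q)$.

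An atom is obtained from $\bP$ by exchanging a summand $X$ along a non-split rank exact sequence $0\to X\to R'\to Y\to0$ with $R'\in\add(\bP/X)$. By \eqref{eq U}, $X$ is not one of the $U_\za$. If a leaf $\ell$ is the end of an arrow $\za$, then $P(\ell)=V_\za$ is relative injective, so $X\ne P(\ell)$. If $\ell$ is the start of $\za$, then the only other summand of $\bP$ that is nonzero at $\ell$ is $U_\za=S(\ell)$, so $P(\ell)$ does not embed into $R'$. Hence $X\notin\add B$.
\end{proof}

\begin{remark}
Every connected quiver $\Delta$ without oriented cycles is of the form $Q^\circ$: attach two leaves to each vertex. So every simply laced Cambrian lattice occurs as $\rt_B(Q)$. If $\Delta$ is not Dynkin and has at least three vertices, then $\Camb(\Delta)$ is not a lattice \cite{IRTT}. Hence the finiteness hypothesis in Theorem~\ref{thm main}(4) cannot be removed.
\end{remark}

\subsection{The lattice of a Dynkin quiver}
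Let $Q$ be Dynkin. Let $c$ be its branch vertex, or any vertex in type $\mathbb A$, so that $Q$ consists of at most three \emph{arms} attached to $c$. In a given arm we number the vertices $1,\dots,m$ away from $c=0$. We write $\za_k$ for the arrow between $k-1$ and $k$, and $[a,b]$ for the indecomposable supported on $a,\dots,b$.

\begin{thm}\label{thm dynkin}
If $Q$ is a Dynkin quiver, then $\rt(Q)$ is isomorphic to an interval in the Cambrian lattice of a quiver with the same underlying graph as $Q$.
\end{thm}
\begin{proof}
For each vertex $k$ of an arm, let $R_k=[k,b]$, where $b\ge k$ is maximal such that $\za_{k+1},\dots,\za_b$ all point in the direction opposite to $\za_k$. If $\za_k$ points away from $c$, then $R_k=V_{\za_k}$, and $R_k$ also equals $U_{\za_{b+1}}$ if $b<m$ and $P(m)$ if $b=m$. If $\za_k$ points towards $c$, then $R_k=U_{\za_k}$, and $R_k$ also equals $V_{\za_{b+1}}$ or $I(m)$. So the sum $R$ of all $R_k$, over all arms, lies in $\add\bP\cap\add\bJ$. Hence it is a summand of every $T\in\rt(Q)$.

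By Theorem~\ref{thm tilted} and (T4), $\rt(Q)$ is dual to an interval in the poset of support $\tau$-tilting modules of the category
\[\mathcal W=\{X\in\operatorname{mod}\kb\Qbar\mid\Hom(GR,X)=0=\Ext^1(GR,X)\}.\]
The module $GP(m)$ is the projective $\overline P(m)$, and $GU_\za$ is the cokernel of the inclusion $\overline P(x_\za)\to\overline P(s(\za))$. So a summand $P(m)$ of $R$ imposes on $X$ the condition $X_m=0$, and a summand $U_\za$ imposes that $X_{\za'}$ is bijective. Note that $s(\za)\ne c$ here.

Therefore $\mathcal W$ is the category of representations of the quiver obtained from $\Qbar$ by contracting these arrows $\za'$ and deleting these end vertices. Each operation shortens an arm by one vertex. An arm of $Q$ with $m$ vertices gives an arm of $\Qbar$ with $2m$ vertices, and it contributes $m$ distinct summands to $R$. So the resulting quiver has the same underlying graph as $Q$.
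\end{proof}

\subsection{Enumeration}
Let the arms of $Q$ have $p-1$, $q-1$ and $r-1$ vertices, where $p,q,r\ge1$. Let $t(p,q,r)$ be the number of tilting modules of this Dynkin type, and let $C_a=\frac1{a+1}\binom{2a}a$. Put $\epsilon_0=1$ and $\epsilon_a=-C_{a-1}$ for $a\ge1$.

\begin{thm}\label{thm count}
For every orientation of the Dynkin diagram,
\[|\rt(Q)|=\sum_{a=0}^{p-1}\sum_{b=0}^{q-1}\sum_{d=0}^{r-1}\epsilon_a\epsilon_b\epsilon_d\;t(p-a,q-b,r-d).\]
\end{thm}
\begin{proof}
\emph{Step 1: change of orientation.} Any two orientations are related by reflections at sinks and sources other than $c$. Let $k\ne c$ be a sink, and let $M\mapsto M'$ be the reflection functor, which preserves $\Ext^1$ between indecomposables other than $S(k)$.

Suppose that two arrows $\za,\zb$ end at $k$, and let $M\not\cong S(k)$ be indecomposable. The exact sequence $0\to M'_k\to M_{s(\za)}\oplus M_{s(\zb)}\to M_k\to0$ shows that the reversed arrow $\za$ has the same kernel and cokernel on $M'$ as $\zb$ has on $M$, and vice versa. By \eqref{eq dim}, the reflection preserves $\dim\E$ between such modules. The same formula gives
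\[\dim\E(M,S(k))=\rk M_\za+\rk M_\zb-\dim M_k=\dim\E(S(k),M'),\]
while $\E(S(k),M)=0=\E(M',S(k))$. If only one arrow ends at $k$, it is surjective on $M$ and its reverse is injective on $M'$. So it does not contribute to \eqref{eq dim}, and $S(k)$ is relative projective and relative injective for both quivers. In both cases, $M\mapsto M'$ and $S(k)\mapsto S(k)$ define a bijection of indecomposables that preserves rank rigidity of pairs. We may thus assume that all arrows point away from $c$.

\emph{Step 2: reduction to tilting modules.} Now the modules $R_k$ are the simples $S(k)$, $k\ne c$. The other indecomposables are the modules $[a,b]$ with $1\le a<b$, and those with $M_c\ne0$, on which all arrows are surjective. Define $M^\flat$ by $M^\flat_c=M_c$ and $M^\flat_{t(\za)}=\im M_\za$. Then $[a,b]^\flat=[a+1,b]$, and $M^\flat=M$ if $M_c\ne0$. This is a bijection onto the indecomposables on which the arrows starting at $c$ are surjective. Projective and injective resolutions of $[a,b]$ give
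\begin{equation}\label{eq interval}
\Ext^1([a,b],N)=\coker(N_a\to N_{b+1}),\qquad\Ext^1(M,[a,b])=D\ker(M_{a-1}\to M_b),
\end{equation}
where $N_{m+1}=0$. We claim that $\dim\E(M,N)=\dim\Ext^1(M^\flat,N^\flat)$. If $N_c\ne0$, then $\E(M,N)=\Ext^1(M,N)$ by \eqref{eq dim}, and both sides vanish unless $M_c\ne0$. If $N=[a,b]$, then both sides equal $\dim\ker(\im M_{\za_a}\to M_b)$ by \eqref{eq dim} and \eqref{eq interval}. Hence $|\rt(Q)|$ is the number $s(p,q,r)$ of tilting modules on which the arrows starting at $c$ are surjective.

\emph{Step 3: a recursion.} Let $Y$ be any tilting module. In each arm, let $a$ be maximal such that $[1,a]$ is a summand of $Y$, with $a=0$ if there is none. Consider the summands not supported in these initial segments. By \eqref{eq interval}, they are modules $[u,w]$ with $u\ge a+2$, or modules on which $\za_1,\dots,\za_a$ are bijective and $\za_{a+1}$ is surjective. So they are representations of the quiver obtained by contracting the initial segments onto $c$, with surjective arrows at $c$.

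Conversely, by \eqref{eq interval}, such representations have no extensions in either direction with modules supported in the initial segments. Counting summands, we see that $Y$ amounts to a tilting module of this kind over the contracted quiver, together with a tilting module on each initial segment. A linearly oriented quiver of type $\mathbb A_a$ has $C_a$ tilting modules, and all of them contain $[1,a]$. Thus
\[t(p,q,r)=\sum_{a,b,d}C_aC_bC_d\;s(p-a,q-b,r-d).\]
The result follows because $\sum\epsilon_ax^a$ is the inverse of the power series $\sum C_ax^a$.
\end{proof}

\begin{example}
The number of tilting modules is $C_n$ in type $\mathbb A_n$. It is $20$, $77$, $294$, $1122$ in types $\mathbb D_4,\dots,\mathbb D_7$, and $418$, $2431$, $17342$ in types $\mathbb E_6,\mathbb E_7,\mathbb E_8$ \cite{ONFR}. Theorem~\ref{thm count} gives the following values.
\[\begin{array}{c|cccccccc}
Q&\mathbb A_n&\mathbb D_4&\mathbb D_5&\mathbb D_6&\mathbb D_7&\mathbb E_6&\mathbb E_7&\mathbb E_8\\\hline
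|\rt(Q)|&C_{n-1}&10&40&154&588&254&1660&13395
\end{array}\]
If $Q$ is of type $\mathbb D_4$ with $c$ a source, then $\rt(Q)$ is a Boolean lattice of rank three with a new minimum and a new maximum adjoined. Its two lowest elements form $\rt_B(Q)$, the Cambrian lattice of type $\mathbb A_1$.
\end{example}

\begin{thebibliography}{DIRRT23}

\bibitem[AIR14]{AIR} T.~Adachi, O.~Iyama, and I.~Reiten. $\tau$-tilting theory. \emph{Compos. Math.}, 150(3):415--452, 2014.

\bibitem[AS93]{AS} M.~Auslander and \O.~Solberg. Relative homology and representation theory I, II. \emph{Comm. Algebra}, 21(9):2995--3031 and 3033--3079, 1993.

\bibitem[ASS06]{ASS} I.~Assem, D.~Simson, and A.~Skowro\'nski. \emph{Elements of the representation theory of associative algebras. Vol.~1}. Cambridge University Press, 2006.

\bibitem[BCGS24]{BCGS} E.~Barnard, R.~Coelho Sim\~oes, E.~Gunawan, and R.~Schiffler. Maximal almost rigid modules over gentle algebras. Preprint arXiv:2408.16904.

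\bibitem[BGMS23]{BGMS} E.~Barnard, E.~Gunawan, E.~Meehan, and R.~Schiffler. Cambrian combinatorics on quiver representations (type $\mathbb A$). \emph{Adv. in Appl. Math.}, 143, 2023. arXiv:1912.02840.

\bibitem[BHRS24]{BHRS} T.~Br\"ustle, E.~J. Hanson, S.~Roy, and R.~Schiffler. An exact structure approach to almost rigid modules over quivers of type $\mathbb A$. Preprint arXiv:2410.04627.

\bibitem[BR87]{BR} M.~C.~R. Butler and C.~M. Ringel. Auslander--Reiten sequences with few middle terms and applications to string algebras. \emph{Comm. Algebra}, 15(1-2):145--179, 1987.

\bibitem[CZ24]{CZ} J.~Chen and Y.~Zheng. A geometric realization for maximal almost pre-rigid representations over type $\mathbb D$ quivers. Preprint arXiv:2405.03395.

\bibitem[DIJ19]{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso. $\tau$-tilting finite algebras, bricks, and $g$-vectors. \emph{Int. Math. Res. Not.}, 2019(3):852--892, 2019.

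\bibitem[DIRRT23]{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas. Lattice theory of torsion classes: beyond $\tau$-tilting theory. \emph{Trans. Amer. Math. Soc. Ser.~B}, 10:542--612, 2023.

\bibitem[GNP23]{GNP} M.~Gorsky, H.~Nakaoka, and Y.~Palu. Hereditary extriangulated categories: silting objects, mutation, negative extensions. Preprint arXiv:2303.07134.

\bibitem[Hap88]{Hap} D.~Happel. \emph{Triangulated categories in the representation theory of finite-dimensional algebras}. Cambridge University Press, 1988.

\bibitem[IRTT15]{IRTT} O.~Iyama, I.~Reiten, H.~Thomas, and G.~Todorov. Lattice structure of torsion classes for path algebras. \emph{Bull. Lond. Math. Soc.}, 47(4):639--650, 2015.

\bibitem[IT09]{IT} C.~Ingalls and H.~Thomas. Noncrossing partitions and representations of quivers. \emph{Compos. Math.}, 145(6):1533--1562, 2009.

\bibitem[Jas15]{Jas} G.~Jasso. Reduction of $\tau$-tilting modules and torsion pairs. \emph{Int. Math. Res. Not.}, 2015(16):7190--7237, 2015.

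\bibitem[ONFR15]{ONFR} M.~Obaid, S.~K. Nauman, W.~Fakieh, and C.~M. Ringel. The numbers of support-tilting modules for a Dynkin algebra. \emph{J. Integer Seq.}, 18:Article 15.10.6, 2015.

\bibitem[Rea06]{Rea} N.~Reading. Cambrian lattices. \emph{Adv. Math.}, 205(2):313--353, 2006.

\bibitem[RS91]{RS} C.~Riedtmann and A.~Schofield. On a simplicial complex associated with tilting modules. \emph{Comment. Math. Helv.}, 66(1):70--78, 1991.

\end{thebibliography}
\end{document}
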